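\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\Nsp{N_{\mathrm{sp}}}
\newcommand\Nns{N_{\mathrm{ns}}}
\newcommand\St{\mathrm{St}}
\newcommand\Qab{\Q^{\mathrm{ab}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title[Adelic indices outside the nonsplit Cartan case]{The possible adelic indices for elliptic curves outside the nonsplit Cartan case}
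\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Zywina has conjectured that the adelic index of a non-CM elliptic curve over $\Q$ is one of $48$ explicit integers. Finnerty, Genao, Mayle, and Rakvi proved this for curves with a rational cyclic isogeny. We prove it for all curves with a cyclic isogeny over a quadratic field, and we determine exactly which indices occur. We then prove it for every curve whose mod $\ell$ image is not the normalizer of a nonsplit Cartan subgroup for any odd prime $\ell$. The proof combines a formal immersion criterion, toric periods on definite quaternion algebras, and a description of entanglement by quadratic and cubic characters.
\end{abstract}
\maketitle

\section{Introduction}

Fix an elliptic curve $E/\Q$. After a compatible choice of bases, the Galois action on the torsion points of $E$ becomes the \emph{adelic Galois representation}
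\[
\rho_E\colon \Gal(\overline{\Q}/\Q)\longrightarrow \GL_2(\widehat{\Z}).
\]
Write $G_E$ for its image and $G_E(n)$ for the reduction of $G_E$ modulo $n$. When $E$ is non-CM, Serre's open image theorem \cite{Ser72} says that the \emph{adelic index} $[\GL_2(\widehat\Z):G_E]$ is finite. Zywina has predicted all of its values.

\begin{conjecture}[Conjecture 1.5, \cite{Zyw22}]\label{conj}
The adelic index of every non-CM elliptic curve over $\Q$ lies in
\[
\mathcal{I}\coloneqq \left\{\begin{array}{c} 2, 4, 6, 8, 10, 12, 16, 20, 24, 30, 32, 36, 40, 48, 54, 60, 72, 80, 84, 96, 108,\\ 112, 120, 128, 144, 160, 182, 192, 200, 216, 220, 224, 240, 288, 300, 336, \\360, 384, 480, 504, 576, 768, 864, 1152, 1200, 1296, 1536, 2736 \end{array}\right\}.
\]
\end{conjecture}

The conjecture implies a positive answer to Serre's uniformity question. Let $\Nsp(n)$ and $\Nns(n)$ denote the normalizers of the split and nonsplit Cartan subgroups of $\GL_2(\Z/n\Z)$. By work of Serre, Mazur \cite{Maz78}, Bilu--Parent--Rebolledo \cite{BPR13}, and Furio--Lombardo \cite{FL23}, a nonsurjective prime $\ell>37$ must have $G_E(\ell)=\Nns(\ell)$. Lemos excluded this possibility for two families: curves with a rational cyclic isogeny \cite{Lem19a}, and curves with $G_E(q)\subseteq\Nsp(q)$ for some prime $q$ \cite{Lem19b}. Together these are the curves that admit a nontrivial cyclic isogeny over a field of degree at most $2$.

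To pass from uniformity to the adelic index, one must also know which images at small primes occur together, and how they can be entangled. Finnerty, Genao, Mayle, and Rakvi did this for the first of Lemos's families.

\begin{theorem}[\cite{FGMR25}]\label{t:FGMR}
The adelic indices of the non-CM elliptic curves over $\Q$ with a nontrivial rational cyclic isogeny are
\begin{gather*}
12,\ 16,\ 32,\ 48,\ 72,\ 96,\ 128,\ 144,\ 160,\ 192,\ 288,\ 336,\\
384,\ 480,\ 576,\ 768,\ 864,\ 1152,\ 1200,\ 1296,\ 1536,\ 2736.
\end{gather*}
\end{theorem}

Our first result treats the rest of the second family.

\begin{theorem}\label{t:split}
Let $E/\Q$ be a non-CM elliptic curve with no nontrivial rational cyclic isogeny. Suppose that $E$ admits an isogeny of prime degree $q$ over a quadratic field. Then $q\in\{3,5,7\}$, the $\ell$-adic representation of $E$ is surjective for all $\ell\notin\{2,3,q\}$, and the adelic index lies in $\mathcal J_q$, where
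\[
\mathcal J_3\coloneqq\{24,72,96\},\qquad
\mathcal J_5\coloneqq\{60,120,240,300,360\},\qquad
\mathcal J_7\coloneqq\{112,224\}.
\]
All of these values occur. The values $96$, $240$, $300$, and $224$ occur only when $j(E)$ equals, respectively,
\[
\frac{3^3\,5^3}{2^6},\qquad -\frac{3^3\,5^4\,11^3\,17^3}{2^{10}},\qquad \frac{2^{12}\,3^3\,5^7\,29^3}{7^5},\qquad \frac{3^3\cdot5\cdot7^5}{2^7}.
\]
\end{theorem}

Thus exactly thirty indices occur among the curves with a nontrivial cyclic isogeny over a field of degree at most $2$. Our second result reduces Zywina's conjecture, like Serre's question, to the nonsplit Cartan case.

\begin{theorem}\label{t:main}
Let $E/\Q$ be a non-CM elliptic curve. The adelic index of $E$ lies in $\mathcal I$ if either of the following holds:
\begin{enumerate}
\item $E$ admits a nontrivial cyclic isogeny over a field of degree at most $2$;
\item there is no odd prime $\ell$ for which $G_E(\ell)$ is conjugate to $\Nns(\ell)$.
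\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:den}
Conjecture \ref{conj} holds for $E$ unless the denominator of $j(E)$ is an $\ell$th power for some odd prime $\ell$.
\end{corollary}

We do not prove Conjecture \ref{conj} in full. The case left open by Theorem \ref{t:main} contains the open case of the uniformity question.

Our main tool is Mazur's formal immersion method \cite{Maz78}, which Darmon--Merel \cite{DM97} and Lemos applied to fiber products with $X_{\mathrm{ns}}^+(\ell)$. We put it in a form that applies to any modular curve, including the curves that parametrize entanglements. The required nonvanishing of a Fourier coefficient then becomes a computation in a representation of $\GL_2(\Z/N\Z)$. The rank zero quotients come from Gross points \cite{Gro87}, which Parent \cite{Par05} used for a similar purpose on $X_0^+(p^r)$. Some of the low-level curves that we meet also fall within the computations of \cite{DG22,MR26}. We use the known classification of $\ell$-adic images and standard tables, but no new machine computation.

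Section \ref{s:prelim} collects the known results that we need. Section \ref{s:points} develops the methods for rational points, and Section \ref{s:images} applies them to the $\ell$-adic images in the split Cartan family. Section \ref{s:product} expresses the adelic index through local indices and an entanglement factor. Theorem \ref{t:split} is proved in Section \ref{s:split}, with examples in Appendix \ref{a:ex}, and Theorem \ref{t:main} is proved in Section \ref{s:rest}.

\section{Preliminaries}\label{s:prelim}

\subsection{Galois Representations}
In view of Theorem \ref{t:FGMR}, \emph{we assume from now on that $E/\Q$ is non-CM and has no nontrivial rational cyclic isogeny}. Let $j$ be its $j$-invariant and $\Delta$ its discriminant. We write $a\sim b$ if $a/b\in\Q^{\times2}$, so that $\Delta\sim j-1728$. Angle brackets around rational numbers denote the subgroup they generate in $\Q^\times/\Q^{\times2}$.

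Put $G=\pm G_E$. Let $G(n)$ be its reduction modulo $n$ and $G_\ell$ its image in $\GL_2(\Z_\ell)$. Subgroups modulo $\ell^k$ are identified with their preimages in $\GL_2(\Z_\ell)$ and are compared up to conjugacy. Let $A$ be the closed commutator subgroup of $G$. By the Kronecker--Weber theorem \cite[Lemma 1.7]{Zyw22},
\begin{equation}\label{e:KW}
A=\rho_E(\Gal(\overline\Q/\Qab))\qquad\text{and}\qquad[\GL_2(\widehat\Z):G_E]=[\SL_2(\widehat\Z):A].
\end{equation}

Let $U=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. If $v_r(j)<0$ for a prime $r$, then over $\Q_r$ the curve $E$ is a quadratic twist of a Tate curve with parameter $\mathbf q$. A basis $(\zeta_N,\mathbf q^{1/N})$ of $E[N]$ is called a \emph{Tate basis}. In it the decomposition group acts by $\pm\left(\begin{smallmatrix}\chi&*\\0&1\end{smallmatrix}\right)$, where $\chi$ is the cyclotomic character. If $r\nmid N$, the image of inertia is generated by $U^{v_r(j)}$ up to sign.

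\begin{lemma}\label{l:tate}
Suppose that $v_r(j)<0$ and $G(N)\subseteq\Nns(N)$, where $N=8$ or $N\ge5$ is prime. Then $r\equiv\pm1\pmod N$. If $N$ is prime, then also $N\mid v_r(j)$.
\end{lemma}
\begin{proof}
An element of the nonsplit Cartan subgroup with an eigenvector of order $N$ is scalar, and the elements of $\Nns(N)$ outside the Cartan subgroup have trace $0$. Hence $\chi\equiv\pm1\pmod N$ on the decomposition group. The last claim holds because $N\nmid|\Nns(N)|$.
\end{proof}

\subsection{Known Images}
Let $S_4(\ell)$ be the preimage in $\GL_2(\F_\ell)$ of a subgroup $S_4\subseteq\PGL_2(\F_\ell)$. Recall that $\Nsp(3)\subseteq\Nns(3)$ and $\Nsp(5)\subseteq S_4(5)$.

\begin{theorem}\label{t:known}
Under our standing assumption, the following hold.
\begin{enumerate}
\item The group $G_2$ is of one of three types.
\begin{enumerate}
\item It is $\GL_2(\Z_2)$, or the index $2$ subgroup defined by one of the conditions $\Delta\sim\pm1,\pm2$.
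\item It is $\Nns(2^k)$ with $k\in\{2,3,4\}$. If $k=4$, then $j$ has denominator $17^{16}$ or $79^{16}$, and $v_3(j)\le3$.
\item It lies in $\Nns(4)$, and its modular curve has genus $0$, two cusps, and no elliptic points of order $2$. Either $\Delta\sim-2$, or else $\Delta\sim-1$, the index is $8$, and the cusps are rational.
\end{enumerate}
\item If $G(3)=\GL_2(\F_3)$, then $G_3$ is $\GL_2(\Z_3)$ or Elkies's group of level $9$ and index $27$. If $G(3)=\Nns(3)$, then $G_3$ is $\Nns(3)$, $\Nns(9)$, or a group of level $9$ and index $9$. Otherwise $G(3)=\Nsp(3)$, and $G_3$ is $\Nsp(3)$ or has level $9$ and index $18$.
\item Suppose that $\ell\ge5$, $G_\ell\ne\GL_2(\Z_\ell)$, and $G(\ell)\neq\Nns(\ell)$. Then $G_\ell$ is one of the following:
\begin{itemize}
\item $S_4(5)$, $\Nsp(5)$, or the irreducible subgroup of index $2$ in $\Nsp(5)$ with full determinant;
\item a subgroup of index $5$ in $\Nsp(5)$, and then $j=2^{12}3^35^729^3/7^5$;
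\item $\Nsp(7)$, or a subgroup of index $2$ in it, the latter only for $j=3^3\cdot5\cdot7^5/2^7$;
\item $S_4(13)$, and then $j$ has denominator $3^{13}$ or $305^{13}$, and $G_p=\GL_2(\Z_p)$ for all $p\ne13$.
\end{itemize}
\end{enumerate}
\end{theorem}
\begin{proof}
The mod $\ell$ images are given by \cite{Zyw15,BPR13,BDMTV19,BDMTV23,FL23}. The $\ell$-adic images are given by \cite{RZB15}, the tables of \cite{SZ17}, and \cite[Theorem 1.1.6 and Table 1]{RSZB22}. Of the cases left open there, level $27$ is settled in \cite{BBHJM25} and level $49$ in \cite{FL25,Ngu26,AZ26}. If $G(5)\subseteq\Nsp(5)$ and $G(25)\subseteq\Nns(25)$, then $G(5)$ has index $2$ in $\Nsp(5)$, and the elements of $G(25)$ that are trivial modulo $5$ have equal diagonal entries. So $G_5$ lies in the subgroup of index $5$ above. The only non-CM rational point of that group has $G(5)=\Nsp(5)$ \cite{BDMTV23,RSZB22}, so this case does not occur. The last assertion of (3) is proved in \cite[Section 4.1]{FGMR25}.
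\end{proof}

If $E$ has a $q$-isogeny over a quadratic field, then $G$ interchanges two lines in $E[q]$. Here $q\neq2$, since otherwise the third line would be rational. Thus $G(q)\subseteq\Nsp(q)$ and $q\in\{3,5,7\}$.

\subsection{Modular Curves}
Call $E$ a \emph{Brau--Jones curve} if $\Q(E[2])=\Q(\zeta_3,j^{1/3})$ and this field has degree $6$. Each condition on the left below implies that $j$ has the form on the right, with $u$ or $s$ in $\PP^1(\Q)$ \cite{Zyw15,SZ17,BJ16,Elk06}:
\begin{align}
G(3)\subseteq\Nns(3):\quad& j=u^3,\label{e:ns3}\\
G(4)\subseteq\Nns(4):\quad& j=-4s^3(s+8)=1728-4(s+6)^2(s^2-4s+12),\label{e:ns4}\\
G(5)\subseteq S_4(5):\quad& j=s^3(s^2+5s+40)=1728+(s-3)(s^2+4s+24)^2,\label{e:S4}\\
\text{Brau--Jones}:\quad& j=2^{10}3^3s^3(1-4s^3),\label{e:BJ}\\
\text{Elkies}:\quad& j=3^7(s^2-1)^3R(s)^3(2s^3+3s^2-3s-5)/(s^3-3s-1)^9.\label{e:Elk}
\end{align}
Here $R(s)=s^6+3s^5+6s^4+s^3-3s^2+12s+16$. The denominator of $j$ is a cube in \eqref{e:ns3} and \eqref{e:BJ}, and a fifth power in \eqref{e:S4}. In \eqref{e:ns4} we have $j<1728$, and a negative valuation $v_r(j)$ is $0$ modulo $4$ for odd $r$ and $2$ modulo $4$ for $r=2$.

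\begin{lemma}\label{l:elkies}
If $G_3$ is Elkies's group, then $v_3(j)\geq7$, $v_3(\Delta)$ is odd, and the denominator of $j$ is prime to $30$. Moreover $G(5)\not\subseteq S_4(5)$, and $E$ is not a Brau--Jones curve.
\end{lemma}
\begin{proof}
Homogenize \eqref{e:Elk} with $s=a/b$ in lowest terms. The denominator has no zero modulo $2$ or $5$. If $a\not\equiv b\pmod3$, both cubic forms are prime to $3$, and $v_3(j)\in7+3\Z_{\ge0}$. Otherwise both have valuation $1$, the sextic form is divisible by $9$, and $v_3(j)\in8+3\Z_{\ge0}$. In either case $v_3(j-1728)=3$. In \eqref{e:S4}, a positive value of $v_3(j)$ prime to $3$ forces $v_3(s)=0$, and then $v_3(j-1728)$ is even. In \eqref{e:BJ}, $v_3(j)$ is $4$ or a multiple of $3$.
\end{proof}

For $q\in\{3,5,7\}$ the curve $X_{\mathrm{sp}}^+(q)$ is a projective line with coordinate $t$ \cite{Zyw15}. The double cover $X_{\mathrm{sp}}(q)$ is branched at elliptic points and is split over the cusp $t=\infty$. We write it as $y^2=d$, so that the two $q$-isogenies are defined over $\Q(\sqrt d)$. For $q=3$,
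\begin{equation}\label{e:sp3}
j=u^3,\quad u=3t-6-9/t,\quad u^2+12u+144=(3t+9/t)^2,\quad d=t^2-6t-3,\quad \Delta\sim3td.
\end{equation}
The substitution $t\mapsto-3/t$ preserves $j$ and interchanges the square classes of $d$ and $-3d$. For $q=5$,
\[
j=\frac{(t+3)^3(t^2-4t-1)^3(t^2+t+4)^3}{f^5},\quad f=t^2+t-1,\quad d=t^2-4t-16,\quad\Delta\sim tdf.
\]
For $q=7$,
\begin{gather*}
j=t(t+1)^3(t^2-5t+1)^3(t^2-5t+8)^3(t^4-5t^3+8t^2-7t+7)^3/f^7,\\
f=t^3-4t^2+3t+1,\qquad d=t^4-10t^3+27t^2-10t-27,\qquad\Delta\sim df.
\end{gather*}
For $q\in\{5,7\}$ write $t=a/b$ in lowest terms with $b>0$, and let $f(a,b)$ be the homogenization of $f$. Then $q^2\nmid f(a,b)$, and every other prime factor of $f(a,b)$ is $\pm1$ modulo $q$. The resultant of $f$ and the numerator of $j$ is a power of $q$ up to sign. Hence the denominator of $j$ is $(bf_0)^q$, where $f_0$ is the prime-to-$q$ part of $|f(a,b)|$.

\begin{lemma}\label{l:integral}
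Suppose that $G(q)\subseteq\Nsp(q)$.
\begin{enumerate}
\item If $q=7$ and $f_0=1$, then $t\in\{3/2,\ 5/2,\ 4/3,\ -1/4,\ 14/5,\ 13/9\}$.
\item If $q=5$ and $j\in\Z[1/30]$, then $f_0=1$ and $b\in\{1,2,3,4,5,8,18,144\}$.
\item If $j\in\Z$, then $(q,j)$ is $(3,-1728)$ or $(5,-5000)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $f(a,b)\in\{\pm1,\pm7\}$. If $7\mid f(a,b)$, then $(a,b)=(5y-x,x+2y)$ with $x,y\in\Z$, and $f(a,b)=-7(x^3-8x^2y+5xy^2+y^3)$. So our equations are equivalent to the cases $n=0$ and $n=6$ of $x^3-(n-1)x^2y-(n+2)xy^2-y^3=\pm1$. Up to sign these have nine and three solutions \cite{Tho90,Mig93}. They give the six listed values, the cusp $\infty$, and the CM points $t=-1,0,1,2,3$.

(2) We have $a^2+ab-b^2\in\{\pm1,\pm5\}$, so $b$ is a Fibonacci number $F_n$ or a Lucas number $F_{2n}/F_n$. It has no prime factor above $5$. The list follows because $F_n$ has a primitive prime divisor for $n>12$ \cite{Car13}.

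(3) For $q=3$, the number $3t$ is an integer dividing $27$, so $u\in\{20,0,-12,-32\}$. For $q=5$, we have $b=1$ and $-3\le t\le2$. Only $u=-12$ and $t=2$ are non-CM. For $q=7$ use (1).
\end{proof}

\section{Rational Point Computations}\label{s:points}

\subsection{Maps to Rank 0 Elliptic Curves}
The following curves have rank $0$ \cite{Cre}. The table lists the $x$-coordinates of all their affine rational points.
\[
\begin{array}{|c|l|l|}\hline
&\text{Curve}&x\text{-coordinates}\\\hline
C_1& ny^2=x^3+1,\quad n\in\{\pm1,\pm3,\pm5\}& -1,\text{ and also }0,2\text{ if }n=1\\
C_2& \pm5y^2=x^3+x^2-x&0\\
C_3& y^2=x^4-2x^3+x^2-6x+9\quad(\text{conductor }48)&0,\ 2,\ 3/2\\
C_4& y^2+y=x^3+x^2+2x+4\quad(\text{conductor }75)&-1,\ 2\\
C_5& y^2+xy+y=x^3-x^2+25x+1\quad(\text{conductor }162)&\text{none}\\\hline
\end{array}
\]
The curve $C_3$ is isomorphic to $y^2=x^3+x^2-24x+36$, which has eight rational points.

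\begin{lemma}\label{l:small}
\begin{enumerate}
\item If $j$ is a cube and $\Delta\sim\pm1,\pm3$, or $\pm15$, then $j=-24^3$.
\item If $G(3)\subseteq\Nsp(3)$ and $G(4)\subseteq\Nns(4)$, then $j=3^35^3/2^6$.
\item If $G(3)\subseteq\Nsp(3)$, then $G(5)\not\subseteq S_4(5)$.
\item If $E$ is a Brau--Jones curve and $G(4)\subseteq\Nns(4)$, then $G(5)\not\subseteq S_4(5)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $j=(-12x)^3$, then $\Delta\sim-3(x^3+1)$. Now use $C_1$.

(2) Since $j$ is a cube, $s+8=2x^3$ in \eqref{e:ns4}, and $u=-4x(x^3-4)$. Then
\[
u^2+12u+144=16(x^2+x+1)^2(x^4-2x^3+x^2-6x+9).
\]
By \eqref{e:sp3} and $C_3$ we get $u\in\{0,-32,15/4\}$. The first two values are CM.

(3) Suppose otherwise, and put $w=u/s$ in \eqref{e:S4}, so that $w^3=s^2+5s+40$. The points with $w=4$ are CM, so we may put $m=(s-3)/(w-4)$. The values $m=0$ and $m=4$ give the CM points $u=12$ and $u=66$. By \eqref{e:S4} and \eqref{e:sp3} we have $s-3\sim u-12$. The identity
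\[
(u-12)(s-4w+13)=(w^2-2w-2s-2)^2
\]
therefore shows that $m(m-4)$ is a square. Also $w^2+(4-m^2)w+4m^2-11m+16=0$, so the discriminant $(m-4)(m^3+4m^2-8m+12)$ is a square. Hence $m(m^3+4m^2-8m+12)$ is a square, which says that $3/m-1$ is the $x$-coordinate of a rational point of $C_4$. This gives $m=1$, and then $m(m-4)=-3$ is not a square.

(4) By \eqref{e:BJ}, $j=6912z(1-z)$ with $z/4$ a cube. With $s$ as in \eqref{e:ns4}, define $y$ by $12(1-2z)=(s+6)y$. Then $s^2-4s+12=3y^2$. Setting $y=2+ns/3$ gives
\[
s=\frac{12(n+1)}{3-n^2},\qquad z=\frac{(n+1)^3(n-3)}{(n^2-3)^2}.
\]
As $z\neq0$, we have $(n-3)(n^2-3)=4w^3$ with $w\in\Q^\times$. Equivalently, $3\bigl(\frac{n-1}{n-3}\bigr)^2=\bigl(\frac{2w}{n-3}\bigr)^3+1$. By $C_1$ we get $n=1$ and $j=-2^{10}3^35$. But $v_5(j)=1$ is impossible in \eqref{e:S4}.
\end{proof}

\subsection{Formal Immersions}
Let $K(N)$ be the principal congruence subgroup of $\GL_2(\widehat\Z)$. We say that an irreducible representation $\tau$ of $\GL_2(\Z/N\Z)$ has \emph{rank zero} if it occurs in $\pi^{K(N)}$, where $\pi$ is the finite part of the automorphic representation of a weight $2$ newform $F$ with trivial character and $L(F,1)\ne0$. Scalars then act trivially on $\tau$. The abelian variety $A_F$ attached to $F$ has finitely many rational points \cite{KL89}.

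Let $r$ be a prime not dividing $|\GL_2(\Z/N\Z)|$, and put $k=\overline\F_r$. Reduction identifies the irreducible representations in characteristic $0$ with those over $k$. For $\zeta\in k$, the \emph{$\zeta$-component} of a vector is its projection to the $\zeta$-eigenspace of $U$.

\begin{proposition}\label{p:FI}
Let $N\ge3$ and $r\nmid|\GL_2(\Z/N\Z)|$. Suppose that $v_r(j)<0$, and write $G(N)$ in a Tate basis at $r$. There is a primitive $N$th root of unity $\zeta\in k$ such that, in every rank zero representation over $k$, every $G(N)$-fixed vector has $\zeta$-component $0$.
\end{proposition}
\begin{proof}
Let $X(N)$ be the full modular curve of level $N$ over $\Z[1/N]$. The Tate curve with parameter $Q^N$ and basis $(\zeta_N,Q)$ gives a cusp $c$, at which a differential has an expansion $\omega=\sum a_n(\omega)Q^n\,dQ/Q$. There is a primitive root $\zeta$ with $a_n(U\omega)=\zeta^na_n(\omega)$.

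Let $\tau$ have rank zero, and realize it in $\pi^{K(N)}\subseteq H^0(X(N)_{\overline\Q_r},\Omega^1)$. Let $\Lambda$ be the lattice of integral differentials in $\tau$. Its reduction $\overline\Lambda$ is the representation $\tau$ over $k$, and it embeds in $H^0(X(N)_k,\Omega^1)$. For $n$ prime to $N$, the action of $T_n$ on expansions gives
\begin{equation}\label{e:hecke}
a_n(\omega)=a_n(F)\,a_1(g_n\omega)\qquad(\omega\in\Lambda),
\end{equation}
where $g_n\in\GL_2(\Z/N\Z)$ is a diagonal matrix.

We claim that $a_1$ is injective on the $\zeta$-eigenspace of $\overline\Lambda$. Let $\omega$ lie in this eigenspace with $a_1(\omega)=0$. For diagonal $g$, the form $g\omega$ is an eigenvector of $U$. Its eigenvalue is a primitive $N$th root of unity, and equals $\zeta$ only if $g$ is scalar. Thus $a_1(g\omega)=0$ for all diagonal $g$, and $a_n(g\omega)=0$ whenever $\gcd(n,N)>1$. By \eqref{e:hecke}, every $g\omega$ has expansion $0$. The diagonal matrices permute the components of $X(N)_k$ transitively, so $\omega=0$.

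Now suppose that a $G(N)$-fixed vector $\overline\omega\in\overline\Lambda$ has nonzero $\zeta$-component. Then $a_1(\overline\omega)\ne0$ by the claim. The stabilizer $H$ of $\overline\omega$ contains $G(N)$ and meets $\langle U\rangle$ trivially. Hence $N\mid v_r(j)$, and $Q_0=\mathbf q^{1/N}$ satisfies $v_r(Q_0)\ge1$. By averaging, lift $\overline\omega$ to an $H$-fixed $\omega\in\Lambda$. This differential comes from a quotient $J$ of the Jacobian of $X_H$ that is isogenous over $\Q$ to a power of $A_F$.

The curve $E$ with its Tate basis defines a point $P\in X_H(\Q)$, with parameter $Q_0$ at the cusp $c$. Since $J(\Q)$ is finite, the Manin--Drinfeld theorem shows that $P-c$ is torsion in $J$. Its $r$-adic abelian integral therefore vanishes:
\[
\sum_{n\ge1}a_n(\omega)\,Q_0^n/n=0.
\]
But $a_1(\omega)$ is a unit and $r>2$, so the first term has smaller valuation than all the others. This is a contradiction.
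\end{proof}

Let $\St_q$ be the Steinberg representation, so that $k[\PP^1(\F_q)]=1\oplus\St_q$.

\begin{corollary}\label{c:FI}
Suppose that $G(q)\subseteq\Nsp(q)$, that $q\nmid N$, and that $v_r(j)<0$ for a prime $r\nmid|\GL_2(\Z/qN\Z)|$. Use a Tate basis at $r$. There is a primitive $N$th root of unity $\zeta\in k$ such that, whenever $\St_q\otimes\tau$ has rank zero, every $G(N)$-fixed vector of $\tau$ has $\zeta$-component $0$.
\end{corollary}
\begin{proof}
The group $G$ fixes a vector $[x]+[y]\in k[\PP^1(\F_q)]$ with $x\ne y$. For each primitive $q$th root of unity, its component is a nonzero multiple of a sum of one or two $q$th roots of unity. Such a sum is nonzero because $q$ and $r$ are odd. Tensor with this vector and apply Proposition \ref{p:FI}.
\end{proof}

\subsection{Gross Points}
Let $q\in\{3,5,7\}$ and $q\nmid N$. Let $\mathcal O$ be a maximal order in the definite quaternion algebra $B$ of discriminant $q$. It has class number one, and $\Gamma=\mathcal O^\times/\{\pm1\}$ has order $12/(q-1)$. Identify $\mathcal O/N\mathcal O$ with $M_2(\Z/N\Z)$.

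Let $K$ be an imaginary quadratic field in which $q$ does not split, with class number $h$ and quadratic character $\eta_K$. Embed $\mathcal O_K$ in $\mathcal O$, and let $T=(\mathcal O_K/N\mathcal O_K)^\times$. Since $\widehat B^\times=B^\times\widehat{\mathcal O}^\times$, idelic representatives of the ideal classes of $K$ give elements $g_1=1,\dots,g_h$ of $\GL_2(\Z/N\Z)$. Given a finite $\PGL_2(\Z/N\Z)$-set $\Omega$ and a $T$-stable subset $Y$, put
\[
e=\sum_{\gamma\in\Gamma}\sum_{i=1}^h\sum_{y\in Y}[\gamma g_iy]\in\Z[\Omega].
\]
The \emph{mass} of $e$ on a subset of $\Omega$ is the sum of its coefficients there.

\begin{lemma}\label{l:gross}
Let $\tau$ be irreducible of dimension greater than $1$, and suppose that $e$ has nonzero $\tau$-isotypic part. Then $\St_q\otimes\tau$ has rank zero. The newform $F$ may be chosen unramified outside $qN$ and with $L(F\otimes\eta_K,1)\ne0$.
\end{lemma}
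\begin{proof}
There are a $T$-fixed $v\in\tau$ and a linear form $\lambda$ with $\sum_{\gamma,i}\lambda(\gamma g_iv)\ne0$. The function $\varphi(g)=\sum_\gamma\lambda(\gamma gv)$ is an automorphic form on $B^\times\backslash\widehat B^\times$ with trivial central character. It is invariant under $\mathcal O_q^\times$, has level $N$, and generates $\tau$. Its period over $K^\times\backslash\widehat K^\times$ is a nonzero multiple of $\sum_i\varphi(g_i)\ne0$. So some irreducible automorphic constituent contains $\tau$ and has a nonzero toric period. It is not a character, since $\dim\tau>1$. Its Jacquet--Langlands transfer comes from a weight $2$ newform $F$ and is an unramified twist of the Steinberg representation at $q$. By Waldspurger's theorem \cite{Wal85}, a nonzero toric period implies $L(F,1)L(F\otimes\eta_K,1)\ne0$.
\end{proof}

We use five sets $\Omega_N$, each of size $N$, on which $U$ acts as an $N$-cycle. Let $\Omega_2=\PP^1(\F_2)$. Let $\Omega_3,\Omega_4,\Omega_5$ be the coset spaces of $\Nns(3),\Nns(4),S_4(5)$. For these four sets, let $\tau_N$ be the irreducible representation on the vectors of sum zero.

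For $N=9$, write $\PGL_2(\Z/9\Z)=M\rtimes S_4$ with $M=\mathfrak{sl}_2(\F_3)$ \cite{Elk06}. This group acts on $M\cong\F_3^3$ by affine maps, with $S_4$ acting by signed permutations of the coordinates. Let $\Omega_9$ be the set of the nine planes $x_i=c$. They form three \emph{blocks} of parallel planes. The matrix $U$ permutes the blocks cyclically. Its cube is a nonzero translation commuting with $U$, so it acts as a $3$-cycle on every block. Let $\tau_9$ be the representation on the vectors with sum zero on each block. It is irreducible, since $U$ has the six primitive ninth roots of unity as eigenvalues and the diagonal matrices permute these transitively.

Call a nonempty subset of $\Omega_9$ \emph{transversal} if it meets each block at most once. The group of index $9$ in Theorem \ref{t:known}, the group $\Nns(9)$, and Elkies's group stabilize transversal subsets of sizes $1$, $2$, and $3$. Indeed, their projective images are $M'\rtimes D_4$, $M''\rtimes D_4$, and $S_4$, where $D_4$ is a Sylow $2$-subgroup of $S_4$, $M'$ is a coordinate plane, and $M''$ is a coordinate axis.

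\begin{lemma}\label{l:rankzero}
The following representations have rank zero:
\begin{enumerate}
\item $\St_5\otimes\sigma$ for $\sigma=\tau_4,\ \tau_9,\ \tau_2\otimes\tau_9$;
\item $\St_7\otimes\sigma$ for $\sigma=\tau_4,\ \tau_5,\ \tau_9$;
\item $\St_7\otimes\sigma$ and $\St_7'\otimes\sigma$ for $\sigma=\tau_2,\ \tau_3,\ \tau_2\otimes\tau_3$, where $\St'_7=\St_7\otimes\left(\frac{\det}{7}\right)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\pi$ is unramified at $2$, then $\pi_2^{K(2)}$ contains $\tau_2$. So the cases $\tau_2\otimes\tau_N$ follow from the cases $\tau_N$.

For (1) and (2), take $K=\Q(\sqrt{-43})$. Here $h=1$, and $2,3,5,7$ are inert. The nonsplit Cartan subgroup $T$ fixes a point of $\Omega_4$, and stabilizes a pair in $\Omega_5$ and a pair in $\Omega_9$. For $q=7$, the total mass of $e$ is $2$, $4$, and $4$ in the three cases. So $e$ is not constant, and for $N=9$ it is not constant on blocks. For $q=5$, the total mass on $\Omega_4$ is $3$. Each block of $\Omega_9$ has mass $2$, because $\Gamma$ permutes the blocks cyclically. Lemma \ref{l:gross} applies in each case.

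For (3), take $K=\Q(\sqrt{-7})$. Then $T$ fixes a point of $\Omega_2$ and a point of $\Omega_3$, and $e$ has mass $2$ on a set of three elements. Use both $F$ and $F\otimes\eta_K$.
\end{proof}

\begin{proposition}\label{p:small}
Suppose that $G(q)\subseteq\Nsp(q)$. Then $v_r(j)\ge0$ for all primes $r>q$ in each of the following cases:
\begin{enumerate}
\item $q\in\{5,7\}$ and $G(4)\subseteq\Nns(4)$;
\item $q=7$, and $G(3)\subseteq\Nns(3)$ or $G(5)\subseteq S_4(5)$;
\item $q\in\{5,7\}$ and $G$ stabilizes a transversal subset of $\Omega_9$;
\item $q=7$ and $E$ is a Brau--Jones curve;
\item $q=5$ and $\Omega_2$ is isomorphic as a $G$-set to a block of $\Omega_9$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Corollary \ref{c:FI} and Lemma \ref{l:rankzero}, it suffices to find a $G$-fixed vector whose $\zeta$-component is nonzero for every primitive $\zeta$ and in every basis. In (1) and (2), take $[x]$ for a fixed point $x$.

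In (3), take the sum of the subset, and identify $\Omega_9$ with $\Z/9\Z$ by means of $U$. Three elements that are distinct modulo $3$ form an arithmetic progression in some order. So the component is a nonzero multiple of $1$, $1+\xi$, or $1+\xi+\xi^2$ for a primitive ninth root of unity $\xi$. None of these is zero.

In (4) and (5), there is a $G$-equivariant injection $\phi$ of $\Omega_2$ into $\Omega_3$ or $\Omega_9$. Take $\sum_x[x]\otimes[\phi(x)]$. Since $U$ acts on $\Omega_2$ as a transposition, the component is a nonzero multiple of a difference of two distinct roots of unity.
\end{proof}

Note that $\Omega_2$ is the one exception to the description above: it has three points, and $U$ acts on it as a $2$-cycle with one fixed point. In all five cases the primitive $N$th roots of unity are simple eigenvalues of $U$ and occur only in $\tau_N$.

\subsection{Nonsplit Cartan Primes}
For $p\geq11$, the integrality step in the next proof is due to Lemos \cite{Lem19b}. We also need $p=5$ and $p=7$, and we give one argument for all $p$.

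\begin{proposition}\label{p:ns}
If $G(q)\subseteq\Nsp(q)$, then $G(p)\not\subseteq\Nns(p)$ for every prime $p\ge5$ different from $q$.
\end{proposition}
\begin{proof}
Suppose that $G(p)\subseteq\Nns(p)$. We first show that $j\in\Z$. If $v_r(j)<0$, then $r\ge\max(11,2p-1)$ by Lemma \ref{l:tate}, so Corollary \ref{c:FI} applies.

Let $\Omega=\GL_2(\F_p)/\Nns(p)$. We view it as the set of binary quadratic forms $\Phi$ of a fixed nonsquare discriminant, taken up to sign. The translates of a $U$-orbit are the sets $\{\Phi:\Phi(v)=\pm c\}$ with $v\ne0$ and $c\neq0$. We call them \emph{horocycles}. Take $K$ with $p$ inert, and let $Y$ be the point whose stabilizer is the normalizer of $T$. Then $e$ has total mass $m=12h/(q-1)$.

It suffices to find $K$ and a horocycle that either has mass $1$ or $2$, or meets the support of $e$ in a single point with coefficient less than $r$. Indeed, let $x\in\Omega$ be fixed by $G$. The $\zeta$-component of $[x]$ then pairs nontrivially over $k$ with some translate of $e$. Decompose this pairing into isotypic parts, noting that $e$ is real. We find a $\tau$ for which $e$ has nonzero $\tau$-part and the $\tau$-part of $[x]$ has nonzero $\zeta$-component. In particular $\dim\tau>1$. This contradicts Lemma \ref{l:gross} and Corollary \ref{c:FI}.

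\emph{Suppose that $K$ can be chosen with $h=1$.} If $q=7$, then $m=2$. If $q\le5$ and $p\equiv2\pmod3$, take $K=\Q(\sqrt{-3})$. It is normalized by $\Gamma$, so $e$ is supported at one point, and $m\le6$. If $q\le5$ and $p\equiv1\pmod3$, let $v$ be an eigenvector of an element of order $3$ in $\Gamma$. That element preserves $e$ and permutes the horocycles $\Phi(v)=\pm c$ freely. Each of them therefore has mass at most $m/3\le2$.

This case includes all $p<97$. The prime $p$ is inert in $\Q(\sqrt{-163})$ or $\Q(\sqrt{-67})$ unless $p\in\{47,71,83\}$, and those three are inert in both $\Q(\sqrt{-3})$ and $\Q(\sqrt{-1})$.

\emph{Suppose that no such $K$ exists,} so $p\ge97$. Put $n=1$ if $-q$ is a nonresidue modulo $p$. Otherwise let $n$ be the least nonresidue, so that $n(n-1)<p$. Then $n\ne q$, for otherwise $\Q(\sqrt{-1})$ or $\Q(\sqrt{-2})$ would serve in the previous case. Take $K=\Q(\sqrt{-qn})$. The class numbers of these fields give $m\le24$ for $n\le13$ and $m\le48$ for $n\le29$. For $n\ge31$, the bound $h<\pi^{-1}\sqrt{4qn}\log(4qn)$ gives $4m<n(n-1)$. In every case $4m<p$. A point $\Phi$ of the support lies on $p+1$ horocycles. Another point $\Phi'$ lies on at most four of them, given by the zeros of $\Phi\pm\Phi'$. So some horocycle meets the support only in $\Phi$.

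Thus $j\in\Z$, and $j\in\{-1728,-5000\}$ by Lemma \ref{l:integral}. Let $L$ be the imaginary quadratic field cut out by the Cartan subgroup of $\Nns(p)$. It is unramified at primes of good reduction, and $p\mid a_\ell(E)$ for every good prime $\ell$ inert in $L$ \cite{Ser72}. For $j=-1728$ take $y^2=x^3-6x+8$. Then $L$ is unramified outside $6$, so one of $5,7,13$ is inert in it. The traces at these primes are $3,3,-6$, a contradiction. For $j=-5000$ we have $p\geq 7$ and $j-1728=-2^329^2$. Some twist has good reduction outside $10$ and inertia of order $3$ at $5$. So $L$ is $\Q(\sqrt{-1})$ or $\Q(\sqrt{-2})$, the prime $7$ is inert, and $a_7=0$. This is false, since $j\not\equiv1728\pmod7$.
\end{proof}

\section{Possible \texorpdfstring{$\ell$}{l}-adic Images}\label{s:images}

\begin{proposition}\label{p:7}
Suppose that $G(7)\subseteq\Nsp(7)$. Then $G_\ell=\GL_2(\Z_\ell)$ for $\ell\notin\{2,7\}$, the group $G_2$ is of type \textup{(a)}, and $\Delta\notin\langle-1,7\rangle$. Moreover $E$ is not a Brau--Jones curve.
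\end{proposition}
\begin{proof}
Suppose that one of the five conditions in \eqref{e:ns3}--\eqref{e:Elk} holds. By Proposition \ref{p:small}, $t$ is one of the six values in Lemma \ref{l:integral}(1). So $j$ has denominator $b^7$ with $b\in\{2,3,4,5,9\}$. This contradicts the restrictions on denominators in Section \ref{s:prelim}, except for \eqref{e:ns4} with $t=-1/4$. But there $j>1728$. Theorem \ref{t:known} and Proposition \ref{p:ns} now give everything except the claim on $\Delta$.

Since $d=(t-6)f+7(t-3)$ and $f(3)=1$, the integers $b^4d$ and $bf(a,b)$ have no common prime factor other than $7$. So $\Delta\in\langle-1,7\rangle$ implies $d\in\langle-1,7\rangle$. We have $d\equiv(t+1)^4\pmod7$ as polynomials, and $d\equiv21\pmod{49}$ if $t\equiv-1\pmod7$. Hence $d$ or $-7d$ is a square in $\Q_7$. As $d\not\sim1$, we get $d\sim-7$, so $G(7)\ne\Nsp(7)$. Then $j=3^3\cdot5\cdot7^5/2^7$ and $\Delta\sim2$, a contradiction.
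\end{proof}

\begin{proposition}\label{p:5}
Suppose that $G(5)\subseteq\Nsp(5)$.
\begin{enumerate}
\item $G_\ell=\GL_2(\Z_\ell)$ for $\ell\ge7$.
\item Either $G_2$ is of type \textup{(a)}, or $t=3/4$ and $G_2=\Nns(4)$.
\item $G_3$ is $\GL_2(\Z_3)$ or $\Nns(3)$, and $\Omega_2$ is not isomorphic as a $G$-set to a block of $\Omega_9$.
\item $E$ is not a Brau--Jones curve.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) This follows from Theorem \ref{t:known} and Propositions \ref{p:ns} and \ref{p:7}.

(2) Suppose that $G(4)\subseteq\Nns(4)$. Proposition \ref{p:small}, Lemma \ref{l:integral}(2), and the valuations allowed by \eqref{e:ns4} give $b\in\{1,4\}$. So $t\in\{2,-7/4,3/4\}$. The first value gives $s^3(s+8)=1250$, which is impossible $2$-adically. The second gives $j>1728$. For $t=3/4$ we have $\Delta\sim-177$ and $v_2(j)<0$, so $G_2=\Nns(4)$ by Theorem \ref{t:known} and Lemma \ref{l:tate}.

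(3) Lemmas \ref{l:elkies} and \ref{l:small}(3) exclude Elkies's group and $G(3)=\Nsp(3)$. So if (3) fails, then $j$ is a cube and we are in case (3) or (5) of Proposition \ref{p:small}. Then $b$ is a cube, and Lemma \ref{l:integral} gives $b=8$, since $-5000$ is not a cube. Thus $v_2(j)=-15$. Inertia at $2$ then contains an element acting as a $3$-cycle on every block, while it acts on $\Omega_2$ through a group of order at most $2$. This contradicts both cases.

(4) Suppose that $L=\Q(E[2])=\Q(\zeta_3,j^{1/3})$ has degree $6$. Then $L\subseteq\Q(E[3])$. Let $r\ne5$ be a prime. If $v_r(j)<0$, inertia at $r$ acts on $E[2]$ through a group of order at most $2$. Otherwise it acts on the prime-to-$r$ torsion through a subgroup of the $2$-group $G(5)$. So the ramification index of $r$ in $L$ is prime to $3$. This forces $L=\Q(\zeta_3,5^{1/3})$. But that field is wildly ramified at $3$.
\end{proof}

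\begin{proposition}\label{p:3}
Suppose that $G(3)\subseteq\Nsp(3)$. Then $G_\ell=\GL_2(\Z_\ell)$ for $\ell\ge5$, and $\Delta\notin\langle-1,3\rangle$. Either $G_2$ is of type \textup{(a)}, or $j=3^35^3/2^6$ and $G_2=\Nns(4)$.
\end{proposition}
\begin{proof}
Combine Theorem \ref{t:known}, Propositions \ref{p:ns} and \ref{p:7}, and Lemma \ref{l:small}. The value $j=-24^3$ is excluded by Lemma \ref{l:integral}(3). For $j=3^35^3/2^6$ we have $\Delta\sim-33$ and $v_2(j)<0$, so $G_2=\Nns(4)$ as before.
\end{proof}

\section{A Product Formula for the Adelic Index}\label{s:product}

In this section we assume that $G(\ell)\ne\Nns(\ell)$ for all $\ell\ge5$. Let $A_\ell$ be the closed commutator subgroup of $G_\ell$, and put $i_\ell=[\SL_2(\Z_\ell):A_\ell]$. By \eqref{e:KW},
\begin{equation}\label{e:product}
[\GL_2(\widehat\Z):G_E]=\delta\prod_\ell i_\ell,\qquad\text{where}\quad\delta\coloneqq\Bigl[\prod_\ell A_\ell:A\Bigr].
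\end{equation}
We regard characters of $A_\ell$ as characters of $\Gal(\overline\Q/\Qab)$. The group $\Gal(\overline\Q/\Q)$ acts on them by conjugation.

\begin{lemma}\label{l:i2}
In type \textup{(a)}, $i_2=12$ if $\Delta\sim1$ and $i_2=4$ if $\Delta\sim-1$. In these two cases $A_2$ has no Galois-invariant quadratic character. In the other cases of type \textup{(a)}, $i_2=2$, and the largest pro-$2$ quotient of $A_2$ is $\Gal(\Qab(\Delta^{1/4})/\Qab)$, of order $2$. In type \textup{(b)}, $i_2=2^{2k-1}$. In type \textup{(c)}, $i_2\in\{8,16,32\}$.
\end{lemma}
\begin{proof}
Let $H_0$ be the closed subgroup of $\SL_2(\Z_2)$ generated by the elements of order $3$. It is normal with cyclic quotient of order $4$, and $A_2\cap H_0$ cuts out $\Qab(\Delta^{1/4})$. This field equals $\Qab$ exactly when $\Delta\sim\pm1$. If $\Delta\not\sim1$, then $G_2/A_2$ is a pro-$2$ group. So in type (a), $A_2=\pm H_0$ if $\Delta\not\sim\pm1$, and $A_2=H_0$ if $\Delta\sim-1$. If $\Delta\sim1$, then $A_2$ is a pro-$2$ subgroup of $H_0$ containing $[H_0,H_0]$, and hence equals $[H_0,H_0]$, of index $3$ in $H_0$. The claims on characters follow, since $H_0$ has no quadratic character.

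In type (b), $A_2$ contains the norm one elements of the $2$-adic Cartan subgroup, by Hilbert's Theorem 90. These give the scalars in each congruence layer $\mathfrak{sl}_2(\F_2)$. From level $2^k$ on, commutators with an element of order $3$ give a complement to the scalars. So $A_2$ is the preimage in $\SL_2(\Z_2)$ of the norm one group modulo $2^k$, which has order $3\cdot2^{k-1}$.

In type (c), $i_2$ is a power of $2$ and is at least $8$. Let $H=G_2\cap\SL_2(\Z_2)$, and let $H^*\subseteq A_2$ be the kernel of its largest abelian pro-$2$ quotient. The modular curve of $\pm H^*$ is a cover of that of $H$ branched only at the two cusps. So it is a cyclic cover of genus $0$. By \cite{CP03}, the index of $\pm H^*$ is less than $64$, hence at most $32$. Thus $i_2\le64$, with equality only if $A_2=H^*$. If $\Delta\sim-2$, this is impossible, since $H^*\subseteq H_0$ and $A_2\not\subseteq H_0$. If $\Delta\sim-1$, then $i_2=64$ would make $H/{\pm A_2}$ cyclic of order $4$, generated by a parabolic element. Its cusp is rational, so this element is inverted by an element of $G_2$ of determinant $-1$. That is impossible in the abelian group $G_2/{\pm A_2}$.
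\end{proof}

Now let $\ell$ be odd. In every case $G(\ell)$ contains an absolutely irreducible subgroup of order prime to $\ell$, which has no invariants on $\mathfrak{sl}_2(\F_\ell)$. So $A_\ell$ contains all elements of $G_\ell\cap\SL_2(\Z_\ell)$ that are trivial modulo $\ell$, and $i_\ell$ can be read from $G(\ell)'=[G(\ell),G(\ell)]$. We say that a cubic character has \emph{sign} $D$ if Galois acts on it through the character of $\Q(\sqrt D)$. We obtain the following table.
\[
\begin{array}{|l|c|c|c|}\hline
G(\ell)&G(\ell)'&i_\ell&\text{Signs of cubic characters}\\\hline
\GL_2(\F_3)&\SL_2(\F_3)&1\text{ or }27&-3\\
\Nns(3)&\Z/4\Z&6\text{ if }G_3=\Nns(3)&\text{see below}\\
\Nsp(3)&\Z/2\Z&12\text{ or }36&\text{among }-3,\ d,\ -3d\\
\Nsp(5)&\Z/4\Z&30\text{ or }150&\text{none}\\
\text{index }2\text{ in }\Nsp(5)\ \ (d\sim5)&\Z/2\Z&60&\text{none}\\
\Nsp(7)&\Z/6\Z&56&d\\
\text{index }2\text{ in }\Nsp(7)\ \ (d\sim-7)&\Z/3\Z&112&d\\
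S_4(5),\ S_4(13)&\SL_2(\F_3)&5,\ 91&5,\ 13\\\hline
\end{array}
\]

When $G(\ell)'=\SL_2(\F_3)$, the same argument applied to its quaternion subgroup shows that $A_\ell$ has abelianization $\Z/3\Z$. For $\ell=3$ the cubic characters are then cut out by $\Q(\zeta_3,j^{1/3})$. If $G_3=\Nns(3)$, they factor through the coinvariants of $\Z/4\Z$ on $M$, and are cut out by the $G$-stable block of $\Omega_9$. If $G(3)=\Nsp(3)$, they factor through the image of $A_3$ in $M$, because cubes and commutators generate the elements of $A_3$ that are trivial modulo $9$. In that case $M$ is a sum of three lines with signs $-3,d,-3d$, and each line gives an $S_3$-quotient of the $3$-adic group $\Nsp(3)$. Finally, the cubic characters of $A_2$ are cut out by $\Q(E[2])$ and have sign $\Delta$. So each cubic character with a sign that we meet comes from an $S_3$-extension of $\Q$.

A Galois-invariant quadratic character $\chi$ of $\Gal(\overline\Q/\Qab)$ defines the alternating form $(\sigma,\sigma')\mapsto\chi([\sigma,\sigma'])$ on $\Gal(\overline\Q/\Q)$. As in \cite{And02}, we view it as an element $\beta(\chi)\in\bigwedge^2(\Q^\times/\Q^{\times2})$. The map $\beta$ is additive and injective. If $\ell$ is odd, then $A_\ell$ has at most one quadratic character, and only when $G(\ell)'$ is cyclic of even order. Its form factors through the dihedral projective image of $G(\ell)$, so
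\begin{equation}\label{e:beta}
\beta(\chi)=\ell^*\wedge D_\ell,\qquad \ell^*=(-1)^{(\ell-1)/2}\ell,
\end{equation}
for some $D_\ell$. One may take $D_\ell=d$ if $G(\ell)=\Nsp(\ell)$. If $i_2=2$, the quadratic character of $A_2$ has $\beta(\chi)=(-1)\wedge\Delta$. If $G_2=\Nns(4)$, then $G_2/A_2\cong\Z_2^\times\times\Z/2\Z$, so every invariant quadratic character of $A_2$ has $\beta(\chi)\in\bigwedge^2\langle-1,2,\Delta\rangle$.

\begin{proposition}\label{p:relation}
If $\delta>1$, there are nontrivial characters $\chi_\ell$ of $A_\ell$, for two or more primes $\ell$, whose product is trivial on $A$ and which satisfy one of the following.
\begin{enumerate}
\item \textup{(Quadratic relation.)} They are quadratic and Galois-invariant, and $\sum_\ell\beta(\chi_\ell)=0$.
\item \textup{(Cubic relation.)} They are cubic and have a common sign. If there are two, their $S_3$-extensions coincide. If there are three, the two-dimensional representation of each $S_3$-extension occurs in the tensor product of the other two.
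\end{enumerate}
\end{proposition}
\begin{proof}
The factors $A_\ell=\SL_2(\Z_\ell)$ with $\ell\ge5$ split off from $A$ by Goursat's lemma, since their only simple quotients are the distinct groups $\mathrm{PSL}_2(\F_\ell)$. The finitely many other factors are prosolvable. If $\delta>1$, Goursat's lemma gives a nontrivial solvable common quotient, and hence a relation among characters of some prime order. The order of $A_\ell$ involves only $2$, $3$, and $\ell$, so that prime is $2$ or $3$.

Quadratic characters of $A_\ell$ are invariant for odd $\ell$, so $\chi_2$ is invariant too. The cubic relations form a Galois module on which Galois acts through an elementary abelian $2$-group. We may therefore take an eigenvector, of sign $D$ say. Each $\chi_\ell$ extends to a cubic character of $\Gal(\overline\Q/\Q(\sqrt D))$ that is inverted by conjugation. Their product cuts out an abelian extension of $\Q$, so it is also fixed by conjugation, and hence is trivial. This gives (2).
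\end{proof}

\section{Handling the Primes \texorpdfstring{$q=3,5$, and $7$}{q = 3, 5, and 7}}\label{s:split}

The surjectivity statement of Theorem \ref{t:split} was proved in Section \ref{s:images}. We now compute the index from \eqref{e:product}.

\subsection{Isogenies of Degree \texorpdfstring{$3$}{3}}
A quadratic relation would give $-3\in\langle-1,\Delta\rangle$, or $-3\in\langle-1,2,33\rangle$ when $j=3^35^3/2^6$. The first is excluded by Proposition \ref{p:3}, and the second is false.

The $S_3$-quotient of sign $-3d$ defines a geometrically connected triple cover of the $t$-line with discriminant $-3d$. It is simply branched at the two roots of $d$. Over each of the cusps $t=0,\infty$ it is unramified or totally ramified, and it has no other branch points. Total ramification at a rational point forces the local discriminant to be $-3$ up to squares, while $-3d(0)=9$. So the cover is unramified at $0$. By the Riemann--Hurwitz formula it is totally ramified at $\infty$ and has genus $0$. Thus $t$ is a cubic polynomial with critical values $3\pm2\sqrt3$, and after an affine change of variable the cover is
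\begin{equation}\label{e:cover}
w^3-9w+9=3t.
\end{equation}
Also, the map $j=(h+16)^3/h$ from $X_0(2)$ shows that $\Q(E[2])$ is the splitting field of $x^3-ux+16$.

Suppose that there is a cubic relation. Since $\Delta\not\sim-3$, we may replace $t$ by $-3/t$ if necessary and assume $\Delta\sim-3d$. Then $t=-z^2$ by \eqref{e:sp3}. Let $y=\sqrt d$, so $y^2=z^4+6z^2-3$. By Cardano's formula, the two cubics have Kummer generators
\[
\kappa_1=\tfrac32(z^2+3+y),\qquad\kappa_2=8z^3+(z^4+3)y
\]
in $\Q(y)$, and the norms of both are cubes. The splitting fields coincide, so $\kappa_1\kappa_2$ or $\kappa_1\overline\kappa_2$ is a cube. Changing the sign of $z$ if necessary, we may assume the former. The identity
\[
8\bigl(8z^3+(z^4+3)y\bigr)(z^2+3+y)=(z^2+6z+3+y)(z^2-2z+3+y)^3
\]
shows that $\frac32(z^2+6z+3+y)=\alpha^3$ with $\alpha\in\Q(y)$. The norm of $\alpha$ is $3(z+1)$, so its trace $x$ satisfies
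\[
x^3-9(z+1)x=3(z^2+6z+3).
\]
The discriminant of this equation in $z$ is $(4X^3-3X^2+102X+5)/9$, where $X=3x+7$. We obtain an affine rational point of $C_5$, a contradiction.

Hence $\delta=1$. If $G_2$ is of type (a), then $i_2=2$ and the index is $24$ or $72$. If $j=3^35^3/2^6$, then $t\in\{4,-3/4\}$, and \eqref{e:cover} is irreducible for both values. The third $S_3$-quotient is given by a block of $\Omega_9$, on which inertia at $2$ acts transitively because $v_2(j)=-6$. So $G_3=\Nsp(3)$, and the index is $8\cdot12=96$.

\subsection{Isogenies of Degree \texorpdfstring{$5$}{5}}
There is no cubic relation, by parts (3) and (4) of Proposition \ref{p:5}.

Suppose first that $t\equiv2\pmod5$. Then $-d/20$ and $f/5$ are both $1$ modulo $5$. So $\Delta$ is $2$ times a square in $\Q_5$, and $\Delta\notin\langle-1,5\rangle$. Also $j$ is not a cube, so $G_3=\GL_2(\Z_3)$. A quadratic relation would give $5\in\langle-1,\Delta\rangle$, or $5\in\langle-1,2,177\rangle$ when $t=3/4$. Hence $\delta=1$. For $t=3/4$ we have $d\sim-295$, and the index is $8\cdot30=240$. Otherwise the index is $2i_5\in\{60,120,300\}$, and the last value occurs only for the $j$-invariant in Theorem \ref{t:known}.

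For all other $t$, the number $d=(t-2)^2-20$ is a square in $\Q_5$, and $v_5(j)$ is negative or a multiple of $3$. So $i_5=30$, and $G_2$ is of type (a). If $G_3=\GL_2(\Z_3)$, then $\delta$ is the order of a $2$-group that is a quotient of $A_2$. By Lemma \ref{l:i2} and Proposition \ref{p:relation}, $i_2\delta\in\{2,4,12\}$. The index is $60$, $120$, or $360$.

It remains to treat $G_3=\Nns(3)$. By Lemmas \ref{l:small}(1) and \ref{l:integral}(3), we have $\Delta\not\sim\pm1,\pm3,\pm15$. In particular $i_2=2$. A quadratic relation would be a vanishing sum of two or three of the nonzero elements
\[
\beta_2=(-1)\wedge\Delta,\qquad\beta_3=(-3)\wedge D_3,\qquad\beta_5=5\wedge d.
\]
Note that $-1$ is the only nontrivial class in $\langle-1,3,5\rangle$ that is a square in $\Q_5$.
\begin{itemize}
\item If $\beta_2=\beta_3$, then $\Delta\sim\pm3$, which is excluded.
\item If $\beta_3=\beta_5$, then $d\sim-3$ or $-15$, which is excluded.
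\item If $\beta_2=\beta_5$, then $d\sim-1$ and $\Delta\sim\pm5$. So $tf\sim\pm5$, which contradicts the entry for $C_2$.
\item If $\beta_2+\beta_3+\beta_5=0$, then the independence of $-1,-3,5$ forces $\Delta,D_3,d\in\langle-1,3,5\rangle$. So $d\sim-1$ and $(-1)\wedge5\Delta=\beta_3$. This gives $\Delta\sim\pm15$, which is excluded.
\end{itemize}
Hence $\delta=1$, and the index is $2\cdot6\cdot30=360$.

\subsection{Isogenies of Degree \texorpdfstring{$7$}{7}}
By Proposition \ref{p:7}, we have $i_2=2$ and $i_3=1$, there is no quadratic relation, and any cubic relation involves $\chi_7$. Suppose that such a relation exists. Then $d\sim-3$ or $d\sim\Delta$. Let $\rho$ be the two-dimensional representation of the $S_3$-quotient of $G(7)$. As a representation of $G$, it occurs in some $\sigma\in\{\tau_2,\tau_3,\tau_2\otimes\tau_3\}$.

We claim that $f_0=1$. Let $r$ be a prime factor of $f_0$, so $r\geq13$, and use a Tate basis at $r$. The point $t$ reduces to an irrational cusp. So neither of the two lines permuted by $G(7)$ is the fixed point $\infty$ of $U$. An affine change of coordinate on $\PP^1(\F_7)$ moves them to $\pm1$. For a nontrivial character $\theta\colon\F_7^\times\to k^\times$, put
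\[
v_\theta=\sum_{z\ne\pm1}\theta\Bigl(\frac{z-1}{z+1}\Bigr)[z]\in\St_7,\qquad S_\theta=\sum_{z\ne\pm1,\infty}\theta\Bigl(\frac{z-1}{z+1}\Bigr)\xi^z.
\]
For a suitable primitive seventh root of unity $\xi$, the component of $v_\theta$ that enters Proposition \ref{p:FI} is $S_\theta$, up to a nonzero factor independent of $\theta$.

Let $\epsilon$ be the quadratic character, $\psi$ a cubic character, and $\nu=\psi(2)$. The Cartan subgroup scales $(z-1)/(z+1)$, and the map $z\mapsto-z$, of nonsquare determinant, inverts it. It follows that $(v_\psi,v_{\bar\psi})$ in $\St_7$ and $(v_{\psi\epsilon},-v_{\bar\psi\epsilon})$ in $\St_7'$ are corresponding bases of two copies of $\rho$. So there is a basis $w_1,w_2$ of $\rho\subseteq\sigma$ such that $G$ fixes both
\[
v_\psi\otimes w_1+v_{\bar\psi}\otimes w_2\qquad\text{and}\qquad v_{\psi\epsilon}\otimes w_1-v_{\bar\psi\epsilon}\otimes w_2.
\]

The components $c_1,c_2$ of $w_1,w_2$ are not both zero. This is clear if $\sigma$ is $\tau_2$ or $\tau_3$. In $\tau_2\otimes\tau_3$, the $w_i$ are tensor products of eigenvectors of $3$-cycles. Both eigenvectors in $\tau_2$ have nonzero $(-1)$-component, and both eigenvectors of $U$ in $\tau_3$ occur.

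Proposition \ref{p:FI} and Lemma \ref{l:rankzero}(3) now give $c_1S_\psi+c_2S_{\bar\psi}=c_1S_{\psi\epsilon}-c_2S_{\bar\psi\epsilon}=0$. However,
\[
S_\psi=1+\nu(\xi^2+\xi^4)+\nu^2(\xi^3+\xi^5),\qquad S_{\psi\epsilon}=-1+\nu(\xi^4-\xi^2)+\nu^2(\xi^3-\xi^5),
\]
and the sums for $\bar\psi$ are obtained by replacing $\nu$ with $\nu^2$. Therefore
\[
S_\psi S_{\bar\psi\epsilon}+S_{\bar\psi}S_{\psi\epsilon}=-4(1+\xi^3+\xi^{-3})\ne0.
\]
This contradiction proves the claim.

So $t$ is one of the six values in Lemma \ref{l:integral}(1). The corresponding values of $b^4d$ are
\[
-159,\quad-7,\quad-1043,\quad-5799,\quad-859,\quad-71483,
\]
and none is $-3$ times a square. Hence the relation is between $\chi_2$ and $\chi_7$, and $f\sim1$. This leaves only $t=13/9$. There $j\equiv3\pmod7$, so a twist of $E$ has good ordinary reduction at $7$. Then $\Q(E[2])$ is unramified at $7$, while inertia at $7$ has projective image of order $6$ modulo $7$. So the two $S_3$-extensions differ.

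Thus $\delta=1$, and the index is $2i_7\in\{112,224\}$, with $224$ only for $j=3^3\cdot5\cdot7^5/2^7$. Together with Appendix \ref{a:ex}, this proves Theorem \ref{t:split}.\qed

\section{Handling the Remaining Curves}\label{s:rest}

\begin{proof}[Proof of Theorem \ref{t:main}]
Case (1) follows from Theorems \ref{t:FGMR} and \ref{t:split}. Suppose that (2) holds and (1) does not. By Theorem \ref{t:known}, $G(3)=\GL_2(\F_3)$, and for $\ell\ge5$ the group $G_\ell$ is $\GL_2(\Z_\ell)$, $S_4(5)$, or $S_4(13)$.

Let $S$ consist of $3$ and the nonsurjective primes $\ell\ge5$. For $\ell\in S$, the group $A_\ell$ is an extension of $\SL_2(\F_3)$ by a pro-$\ell$ group, and its abelianization is $\Z/3\Z$. The signs $-3,5,13$ are distinct, so $A$ surjects onto $\prod_{\ell\in S}A_\ell$. Thus $\delta$ is the order of a common quotient $Q$ of this product and $A_2$.

Suppose that $Q\ne1$. As a quotient of $A_2$, it has a normal Sylow $2$-subgroup $Q_2$ of index dividing $3$. Any $A_\ell$ with $\ell\in S$ and nontrivial image in $Q$ has an image of order divisible by $3$. It therefore surjects onto $Q/Q_2$, and its sign is $\Delta$. So there is exactly one such $\ell$. The pro-$\ell$ kernel lies in $[A_\ell,A_\ell]$, so it maps into $Q_2$ and hence trivially. Thus $Q$ is a quotient of $\SL_2(\F_3)$. We conclude that
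\begin{equation}\label{e:delta}
\delta\in\{1,3,12,24\},\quad\text{and $\delta>1$ only if $E$ is a Brau--Jones curve or $\Delta\sim\ell\in S\setminus\{3\}$.}
\end{equation}

\emph{The case $G_{13}=S_4(13)$.} The denominator of $j$ is not a cube, and $\Delta$ has odd valuation at $3$ or $5$. So $\delta=1$, and the index is $2\cdot91=182$.

\emph{The case $G_5=S_4(5)$.} By Lemma \ref{l:elkies}, $i_3=1$. The denominator of $j$ is a fifth power, so $G_2\ne\Nns(16)$. If $\delta=1$, the index is $5i_2\in\{10,20,40,60,80,160\}$. If $\delta>1$, then $G(4)\not\subseteq\Nns(4)$, by Lemma \ref{l:small}(4) and the fact that $\Delta<0$ in \eqref{e:ns4}. Since $\Delta\sim-3$ or $5$, we get $i_2=2$. The index is $30$, $120$, or $240$.

\emph{The case of Elkies's group.} Here $S=\{3\}$. Lemma \ref{l:elkies} gives $\delta=1$, $\Delta\notin\langle-1,2\rangle$, and $G_2\ne\Nns(16)$. So $i_2\in\{2,8,32\}$, and the index is $54$, $216$, or $864$.

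\emph{The case where $G_\ell=\GL_2(\Z_\ell)$ for all odd $\ell$.} If $\delta=1$, the index is $i_2\in\{2,4,8,12,16,32,128\}$. Otherwise $E$ is a Brau--Jones curve, so $\Delta\sim-3$ and the denominator of $j$ is a cube. Then $i_2\in\{2,8,32\}$, and by \eqref{e:delta} the index lies in $\{6,24,48,96,192,384,768\}$.

All of these integers belong to $\mathcal I$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:den}]
If $G(\ell)=\Nns(\ell)$ for an odd prime $\ell$, then the denominator of $j$ is an $\ell$th power, by \eqref{e:ns3} and Lemma \ref{l:tate}. Now apply Theorem \ref{t:main}.
\end{proof}

\appendix
\section{Example Elliptic Curves}\label{a:ex}

Each index in Theorem \ref{t:split} is attained at the following points of $X_{\mathrm{sp}}^+(q)$.
\[
\begin{array}{|c|c|l||c|c|l|}\hline
q&\text{Index}&\text{Point}&q&\text{Index}&\text{Point}\\\hline
3&24&\text{general }t&5&240&t=3/4\\
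3&72&\text{general point of \eqref{e:cover}}&5&300&t=4/7\\
3&96&t=4&5&360&t=5/8\\
5&60&t=2&7&112&t=3/2\\
5&120&\text{general point of }5y^2=d&7&224&t=5/2\\\hline
\end{array}
\]
The three curves marked ``general'' are rational over $\Q$; the conic contains $(t,y)=(7,1)$. By Hilbert's irreducibility theorem and Mazur's bound on isogeny degrees, each has infinitely many rational points with the generic $q$-adic image and no rational isogeny.

At the listed values of $t$, the group $G(q)$ is irreducible. For $t=5/2$ this is in \cite[Table 1]{RSZB22}, and for the others it holds because $d\not\sim1,q^*$. For $t=4$ there is no rational $2$-isogeny, since $x^3-\frac{15}{4}x+16$ is irreducible. All other rational isogenies are excluded by the images and $j$-invariants listed in \cite[Sections 4, 6, and 7]{FGMR25}. The indices then follow from Section \ref{s:split}. For $t=5/8$, note that $f=1/64$, so $j$ is a cube.

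\begin{thebibliography}{BDMTV23}
\bibitem[And02]{And02} G. W. Anderson, \emph{Kronecker--Weber plus epsilon}, Duke Math. J. \textbf{114} (2002).
\bibitem[AZ26]{AZ26} S. Arango-Pi\~neros and D. Zureick-Brown, \emph{$7$-adic Galois representations of elliptic curves over the rationals via Kummer descent}, arXiv:2610.06521.
\bibitem[BBHJM25]{BBHJM25} J. S. Balakrishnan, L. A. Betts, D. R. Hast, A. Jha, and J. S. M\"uller, \emph{Rational points on the non-split Cartan modular curve of level $27$ and quadratic Chabauty over number fields}, preprint, 2025.
\bibitem[BDMTV19]{BDMTV19} J. S. Balakrishnan, N. Dogra, J. S. M\"uller, J. Tuitman, and J. Vonk, \emph{Explicit Chabauty--Kim for the split Cartan modular curve of level $13$}, Ann. of Math. \textbf{189} (2019).
\bibitem[BDMTV23]{BDMTV23} \bysame, \emph{Quadratic Chabauty for modular curves: algorithms and examples}, Compos. Math. \textbf{159} (2023).
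\bibitem[BPR13]{BPR13} Yu. Bilu, P. Parent, and M. Rebolledo, \emph{Rational points on $X_0^+(p^r)$}, Ann. Inst. Fourier \textbf{63} (2013).
\bibitem[BJ16]{BJ16} J. Brau and N. Jones, \emph{Elliptic curves with $2$-torsion contained in the $3$-torsion field}, Proc. Amer. Math. Soc. \textbf{144} (2016).
\bibitem[Car13]{Car13} R. D. Carmichael, \emph{On the numerical factors of the arithmetic forms $\alpha^n\pm\beta^n$}, Ann. of Math. \textbf{15} (1913).
\bibitem[Cre]{Cre} J. E. Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed., Cambridge Univ. Press, 1997, and the accompanying online tables.
\bibitem[CP03]{CP03} C. J. Cummins and S. Pauli, \emph{Congruence subgroups of $\mathrm{PSL}(2,\Z)$ of genus less than or equal to $24$}, Experiment. Math. \textbf{12} (2003).
\bibitem[DG22]{DG22} H. B. Daniels and E. Gonz\'alez-Jim\'enez, \emph{Serre's constant of elliptic curves over the rationals}, Exp. Math. \textbf{31} (2022).
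\bibitem[DM97]{DM97} H. Darmon and L. Merel, \emph{Winding quotients and some variants of Fermat's last theorem}, J. Reine Angew. Math. \textbf{490} (1997).
\bibitem[Elk06]{Elk06} N. D. Elkies, \emph{Elliptic curves with $3$-adic Galois representation surjective mod $3$ but not mod $9$}, arXiv:math/0612734.
\bibitem[FGMR25]{FGMR25} K. Finnerty, T. Genao, J. Mayle, and Rakvi, \emph{The possible adelic indices for elliptic curves admitting a rational cyclic isogeny}, arXiv:2512.00652.
\bibitem[FL23]{FL23} L. Furio and D. Lombardo, \emph{Serre's uniformity question and proper subgroups of $C_{ns}^+(p)$}, arXiv:2305.17780.
\bibitem[FL25]{FL25} \bysame, \emph{On $7$-adic Galois representations for elliptic curves over $\Q$}, arXiv:2507.17967.
\bibitem[Gro87]{Gro87} B. H. Gross, \emph{Heights and the special values of $L$-series}, CMS Conf. Proc. \textbf{7} (1987).
\bibitem[KL89]{KL89} V. A. Kolyvagin and D. Yu. Logachev, \emph{Finiteness of the Shafarevich--Tate group and the group of rational points for some modular abelian varieties}, Algebra i Analiz \textbf{1} (1989).
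\bibitem[Lem19a]{Lem19a} P. Lemos, \emph{Serre's uniformity conjecture for elliptic curves with rational cyclic isogenies}, Trans. Amer. Math. Soc. \textbf{371} (2019).
\bibitem[Lem19b]{Lem19b} \bysame, \emph{Some cases of Serre's uniformity problem}, Math. Z. \textbf{292} (2019).
\bibitem[MR26]{MR26} J. Mayle and J. Rouse, \emph{Rational points on modular curves via maps to elliptic curves with rank zero}, arXiv:2601.17202.
\bibitem[Maz78]{Maz78} B. Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. \textbf{44} (1978).
\bibitem[Mig93]{Mig93} M. Mignotte, \emph{Verification of a conjecture of E. Thomas}, J. Number Theory \textbf{44} (1993).
\bibitem[Ngu26]{Ngu26} T. Nguyen Xuan, \emph{Complete classification of $7$-adic Galois images for non-CM elliptic curves over $\Q$}, arXiv:2609.35460.
\bibitem[Par05]{Par05} P. Parent, \emph{Towards the triviality of $X_0^+(p^r)(\Q)$ for $r>1$}, Compos. Math. \textbf{141} (2005).
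\bibitem[RSZB22]{RSZB22} J. Rouse, A. V. Sutherland, and D. Zureick-Brown, \emph{$\ell$-adic images of Galois for elliptic curves over $\Q$}, Forum Math. Sigma \textbf{10} (2022).
\bibitem[RZB15]{RZB15} J. Rouse and D. Zureick-Brown, \emph{Elliptic curves over $\Q$ and $2$-adic images of Galois}, Res. Number Theory \textbf{1} (2015).
\bibitem[Ser72]{Ser72} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972).
\bibitem[SZ17]{SZ17} A. V. Sutherland and D. Zywina, \emph{Modular curves of prime-power level with infinitely many rational points}, Algebra Number Theory \textbf{11} (2017).
\bibitem[Tho90]{Tho90} E. Thomas, \emph{Complete solutions to a family of cubic Diophantine equations}, J. Number Theory \textbf{34} (1990).
\bibitem[Wal85]{Wal85} J.-L. Waldspurger, \emph{Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie}, Compos. Math. \textbf{54} (1985).
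\bibitem[Zyw15]{Zyw15} D. Zywina, \emph{On the possible images of the mod $\ell$ representations associated to elliptic curves over $\Q$}, arXiv:1508.07660.
\bibitem[Zyw22]{Zyw22} \bysame, \emph{Explicit open images for elliptic curves over $\Q$}, arXiv:2206.14959.
\end{thebibliography}
\end{document}
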